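\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\class}[1]{\textup{#1}}
\newcommand{\PH}{\class{PH}}
\newcommand{\PP}{\class{PP}}
\newcommand{\Po}{\class{P}}
\newcommand{\GapP}{\class{GapP}}
\newcommand{\BPPP}{\class{BP}\cdot\class{PP}}
\newcommand{\QCPH}{\class{QCPH}}
\newcommand{\QPH}{\class{QPH}}
\newcommand{\qcPH}{\class{qcPH}}
\newcommand{\QPHL}{\class{QPH}_{\class{1-LOCC}}}
\newcommand{\QMA}{\class{QMA}}
\newcommand{\NEXP}{\class{NEXP}}
\newcommand{\PSPACE}{\class{PSPACE}}
\newcommand{\QSi}{\mathrm{Q}\Sigma}
\newcommand{\qcS}{\class{qc-}\Sigma_2}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\operatorname{val}}
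\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{\bf A Toda theorem for polynomial hierarchies\\ with quantum proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gharibian, Santha, Sikora, Sundaram and Yirka proved a Toda theorem for the polynomial hierarchy with a quantum verifier and classical proofs, $\QCPH\subseteq\Po^{\PP^{\PP}}$. The bound has since been lowered to $\BPPP$. We show that $\BPPP$ remains an upper bound when the first proof is a \emph{quantum state}, followed by any constant number of alternating classical proofs chosen with full knowledge of that state. A bound of this type was known only when a single classical proof follows. The main tool says that a local operator on many registers nearly attains its norm on a vector for which exponentially many non-commuting averages are all sharply concentrated.

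We also show that the original bound $\Po^{\PP^{\PP}}$ holds for any constant number of quantum proofs that are measured one at a time. With polynomially many rounds, one quantum proof per player gives exactly $\PSPACE$, and $\NEXP$ is an upper bound whenever the universal player sends at most one quantum proof.
\end{abstract}

\section{Introduction}

A problem in the polynomial-time hierarchy ($\PH$) is decided by a game with a constant number of moves. An existential and a universal player take turns sending strings, and an efficient verifier names the winner. Toda's theorem~\cite{Tod91} says that counting suffices to solve every such game: $\PH\subseteq\Po^{\PP}$. Its randomized form is $\PH\subseteq\BPPP$, where $\BPPP$ consists of the problems with a randomized many-one reduction to $\PP$.

Gharibian, Santha, Sikora, Sundaram and Yirka~\cite{GSSSY18} studied two versions of $\PH$ with a quantum verifier. In $\QCPH$ the proofs are strings, and in $\QPH$ they are unentangled quantum states. For the first they proved
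\[
\QCPH\subseteq\Po^{\PP^{\PP}},
\]
which Miloschewsky, Podder and Rudolph~\cite{MPR26} improved to $\QCPH\subseteq\BPPP$. For the second they placed the third level, $\QSi_3$, in $\NEXP$.

Little is known between these two extremes. Karaiskos, Raza, Rudolph, Koh and Gharibian~\cite{KRRKG26} recently gave the first Toda-type bound for a class with alternation and a quantum proof. They showed $\qcS\subseteq\Po^{\PP}$, where $\qcS$ has an existential quantum proof followed by one universal classical proof, and asked whether more alternations can be handled. We prove a Toda theorem for a quantum proof followed by any constant number of classical alternations.

\subsection{Results, techniques, and discussion}

\paragraph{Which hierarchies?}
We consider games in which each move is either a string or a density operator. Both players know the descriptions of all earlier moves, while the verifier receives one copy of each state. The gap between completeness and soundness is always at least inverse polynomial. Formal definitions are in Section~\ref{sec:prelim}.

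\paragraph{1. A Toda theorem with a quantum proof.}
Let $\qcPH$ be the class defined by games with constantly many moves, of which only the first is quantum. A typical game has the value
\begin{equation}\label{eq:value}
\max_\rho\ \min_{y_1}\ \max_{y_2}\ \cdots\ \tr\big(M_{y_1,\dots,y_k}\,\rho\big),
\end{equation}
where $M_y$ is the verifier's accepting operator. The class contains $\QCPH$, $\QMA$ and $\qcS$. Our main result is the following.

\begin{theorem}\label{thm:main}
$\qcPH\subseteq\BPPP$.
\end{theorem}

This contains the theorem of~\cite{MPR26}, and hence that of~\cite{GSSSY18}, as the case in which the quantum proof is ignored.

Two natural approaches do not give Theorem~\ref{thm:main}. The first is the adaptive search of~\cite{KRRKG26}. With one classical move the winning states form a convex set, and each rejecting challenge cuts that set down. One more existential move makes the winning states a union of many convex sets, and there is no single challenge to cut with. The second approach replaces $\rho$ by a short classical description of a postselected state. Acceptance probabilities then become ratios whose denominators range over exponentially many scales. This leads to $\PH^{\PP}$ and loses a level of the counting hierarchy.

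We instead carry out Toda's reduction on operators. Take $T$ copies of the proof register, and let $\overline{M}_y$ be the average of $M_y$ over the copies. We substitute these averages into a random low-degree polynomial that evaluates the game tree, and obtain an operator $O$. A $\PP$ query can estimate $\norm{O}$. On an honest input $\rho^{\otimes T}$ the averages behave like numbers, so $\norm{O}$ is large on yes-instances.

The difficulty is soundness. The averages do not commute, the input may be entangled, and the polynomial has exponentially large coefficients. An inverse-polynomial de Finetti error is therefore useless. Lemma~\ref{lem:conc} shows that $O$ attains its norm, up to a factor $\sqrt2$, on a vector for which \emph{all} the averages are concentrated with exponentially small tails. Moreover, they concentrate at the expectation values of one state from a fixed list. The length of that list does not depend on $T$ or on the degree of the polynomial, which allows a union bound over it.

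\paragraph{2. Many quantum proofs, measured one at a time.}
Let $\QPHL$ allow any constant number of classical and quantum moves, in any order. The verifier must measure the quantum proofs one after another and keep only classical information between measurements.

\begin{theorem}\label{thm:locc}
$\QPHL\subseteq\PH^{\PP}\subseteq\Po^{\PP^{\PP}}$. In particular, this bound holds for every game with constantly many moves and one quantum proof in an arbitrary position.
\end{theorem}

The bound of~\cite{GSSSY18} thus needs only that the proofs are measured in this way, and not that they are classical. Since $\QMA(2)\subseteq\QPH$, one of their corollaries holds under a weaker hypothesis.

\begin{corollary}
If $\QPH\subseteq\QPHL$, then $\QMA(2)\subseteq\Po^{\PP^{\PP}}$.
\end{corollary}

\paragraph{3. Joint measurements.}
The known bounds $\QSi_2\subseteq\PSPACE$~\cite{JW09,GSSSY18} and $\QSi_3\subseteq\NEXP$~\cite{GSSSY18} turn out to depend only on how many quantum proofs each player sends.

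\begin{theorem}\label{thm:joint}
Consider games with polynomially many moves and an unrestricted verifier.
\begin{enumerate}
\item[(a)] If the universal player makes at most one quantum move, the problem decided is in $\NEXP$. The existential player may make any number of quantum moves.
\item[(b)] The games in which each player makes at most one quantum move decide exactly $\PSPACE$.
\end{enumerate}
\end{theorem}

Allowing a second universal quantum move in (a) would put co-$\QMA(2)$ in $\NEXP$. Allowing either player a second quantum move in (b) would put $\QMA(2)$ in $\PSPACE$. Neither containment is known. Unlike the $\NEXP$ bound of~\cite{GSSSY18}, Theorem~\ref{thm:joint} does not cover exponentially small gaps.

\subsection{Related work}

The closest results are those of~\cite{MPR26} and~\cite{KRRKG26} described above. For $\qcS$ itself, no inclusion is known between our bound $\BPPP$ and the bound $\Po^{\PP}$ of~\cite{KRRKG26}; both lie in $\class{BPP}^{\PP}$. Ghosh and Watrous~\cite{GW23} gave counting-class bounds for one-turn quantum refereed games in which one player's message is classical or is measured first. For all of $\QPH$, the known upper bounds are the exponential hierarchy and $\class{EXP}^{\PP}$~\cite{AGKR24}.

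Without alternation, one-way LOCC verification of unentangled proofs collapses to $\QMA$~\cite{BCY11}, and this was recently extended to general LOCC~\cite{BR26}. Our proof of Theorem~\ref{thm:locc} uses small nets for one-way measurements, an idea of Brand\~ao and Harrow~\cite{BH15}.

Several other ingredients are borrowed. The polynomial in Section~\ref{sec:poly} is the usual one built from Valiant--Vazirani isolation~\cite{VV86,Tar93}. Its choice of thresholds follows Aharonov, Ben-Or, Brand\~ao and Sattath~\cite{ABBS08}, whose isolation method is also the starting point of~\cite{MPR26}. Lemma~\ref{lem:learn} is the regret bound for online learning of quantum states~\cite{ACHKN18}. Describing a state by a short list of tests goes back to Aaronson~\cite{Aar05}. The final trace estimate is that of Marriott and Watrous~\cite{MW05}.

The cutting step in Lemma~\ref{lem:conc} is a discrete form of the localization arguments of spectral theory; see~\cite{AKL16} for related many-body bounds. Ogata~\cite{Oga13} showed that a fixed finite set of averages is asymptotically close to a commuting set. Here we need exponentially many averages on polynomially many copies.

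\subsection{Open questions}

Our reduction is randomized, and we do not prove $\qcPH\subseteq\Po^{\PP}$. For a bad random seed the operator $O$ can have exponentially large norm, so the seed cannot simply be averaged inside the $\PP$ query. The question of~\cite{KRRKG26} is therefore answered only for randomized reductions.

We also do not know whether the quantum proof in Theorem~\ref{thm:main} can come later. Up to complementation, every quantifier pattern that the theorem does not cover contains one of three patterns: that of $\QMA(2)$, that of $\QSi_2$, or that of the class cq-$\Sigma_2$ of~\cite{GK12}, in which a classical existential proof precedes a quantum universal one. We know of no $\class{BPP}^{\PP}$ bound for any of these. Our results give no new bound for $\QMA(2)$ or for unrestricted $\QPH$.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions and the learning lemma. Section~\ref{sec:toda} proves Theorem~\ref{thm:main}. Section~\ref{sec:more} proves Theorems~\ref{thm:locc} and~\ref{thm:joint}.

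\section{Definitions, preliminaries, and basic properties}\label{sec:prelim}

An \emph{effect} is an operator $E$ with $0\preceq E\preceq I$, and its \emph{complement} is $I-E$. We write $\norm{\cdot}$ for the Euclidean and operator norms, and $[X>t]$ for the spectral projector of a Hermitian operator $X$ onto eigenvalues greater than $t$. Other spectral projectors are written similarly.

\begin{definition}[Proof game]
A proof game consists of a schedule of moves, computable in polynomial time from $1^n$, and a polynomial-time uniform family of quantum circuits. Each move belongs to the existential or the universal player. It is either a string in $\{0,1\}^\ell$ or a density operator on $p$ qubits, where $\ell,p\ge1$ are polynomial in $n$. On an $n$-bit input $x$, the circuit receives $x$, the strings, and the tensor product of the states.

The value $\val(x)$ is the acceptance probability, maximized over existential moves and minimized over universal moves in the order of the schedule. The game decides a promise problem if $\val(x)\ge c$ on yes-instances and $\val(x)\le s$ on no-instances, for polynomial-time computable rationals $c,s$ with $c-s\ge1/\poly(n)$.
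\end{definition}

Throughout, $\theta=(c+s)/2$.

\begin{definition}[$\qcPH$ and $\QPHL$]
Both classes consist of problems decided by proof games with constantly many moves. For $\qcPH$, every move except the first is classical.

For $\QPHL$, the verifier keeps a classical record, which initially holds $x$ and the classical moves. It visits the quantum registers in a fixed order, not necessarily the order in which they were sent. At each register it runs a circuit on that register, the record and fresh ancillas, appends a measurement outcome to the record, and discards all other qubits it used. The last bit of the final record is the decision.
\end{definition}

\begin{definition}[$\BPPP$]
A promise problem is in $\BPPP$ if there is a language $A\in\PP$ such that, for a uniformly random string $r$ of polynomial length, $(x,r)\in A$ holds with probability at least $2/3$ on yes-instances and at most $1/3$ on no-instances.
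\end{definition}

The class $\BPPP$ is closed under complement because $\PP$ is.

\paragraph{Counting.}
We take all gates from the universal set consisting of Hadamard, the phase gate $\operatorname{diag}(1,i)$, CNOT and Toffoli. By the Solovay--Kitaev theorem~\cite{KSV02}, converting to this set changes acceptance probabilities by an arbitrarily small inverse polynomial. Converting each measurement separately preserves the one-way structure.

Call a family of matrices $X(u)$ of dimension $2^{\poly(|u|)}$ \emph{representable} if $X(u)=G(u)/q(u)$, where $q$ is a positive $\GapP$ function, and the real and imaginary parts of the entries of $G(u)$ are $\GapP$ functions of $u$ and the two indices. Scalars count as $1\times1$ matrices.

The class $\GapP$ contains the polynomial-time integer functions and is closed under negation, uniform sums of exponentially many terms, and uniform products of polynomially many terms. Testing whether a $\GapP$ function is positive is in $\PP$~\cite{FFK94}. Expanding matrix products as sums over paths gives the following.

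\begin{fact}\label{fact:gap}
The accepting effects of a uniform circuit family are representable, with a denominator that depends only on the input length. Representable families are closed under adjoints, partial traces, and division by positive representable scalars. They are also closed under uniform sums, products and tensor products of polynomially many terms, and under uniform sums of exponentially many terms that share a denominator. Comparing a real representable scalar with a polynomial-time computable rational is in $\PP$.
\end{fact}

\paragraph{Hypothesis states.}
Fix $\gamma$ such that $1/\gamma$ is a positive integer, and put $L=8p/\gamma^2+1$. For a list $w=(E_1,\dots,E_j)$ of effects on $p$ qubits with $j\le L$, define the \emph{hypothesis}
\begin{equation}\label{eq:hyp}
\sigma_w=\frac{W}{\tr W},\qquad W=\Big(I+\frac{\gamma}{4L^2}\sum_{i=1}^jE_i\Big)^{L^2}.
\end{equation}
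Let $w_{<i}$ denote the first $i-1$ entries of $w$.

\begin{lemma}[Regret bound, after~\cite{ACHKN18}]\label{lem:learn}
For every state $\rho$,
\[
\sum_{i=1}^j\tr\big(E_i(\rho-\sigma_{w_{<i}})\big)\le\frac{4p}{\gamma}+\frac{\gamma j}{2}.
\]
In particular, if $j=L$ then some term of the sum is less than $\gamma$.
\end{lemma}

\begin{proof}
Put $\eta=\gamma/4$, $H_i=\eta(E_1+\dots+E_i)$ and $\tau_i=e^{H_i}/\tr e^{H_i}$. The Golden--Thompson inequality and the bound $e^{\eta E}\preceq I+(\eta+\eta^2)E$ give
\[
\ln\tr e^{H_i}\le\ln\tr e^{H_{i-1}}+\eta\tr(E_i\tau_{i-1})+\eta^2 .
\]
We have $\ln\tr e^{H_0}\le p$ and $\ln\tr e^{H_j}\ge\tr(H_j\rho)$. Summing over $i$ therefore yields
\[
\sum_i\tr(E_i(\rho-\tau_{i-1}))\le p/\eta+\eta j .
\]
For $0\le a\le\eta L$ we have $e^{a-\eta^2/2}\le(1+a/L^2)^{L^2}\le e^a$. Hence $\sigma_{w_{<i}}\succeq(1-\eta)\tau_{i-1}$, and replacing $\tau_{i-1}$ by $\sigma_{w_{<i}}$ adds at most $\eta$ to each term. The last claim holds because $\gamma L>4p/\gamma+\gamma L/2$.
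\end{proof}

For a finite family $\cE$ of effects that is closed under complement, let $\cH(\cE)$ be the set of hypotheses $\sigma_w$, where $w$ ranges over the lists of fewer than $L$ members of $\cE$.

\begin{corollary}\label{cor:net}
For every state $\rho$ there is $\sigma\in\cH(\cE)$ with $|\tr(E(\rho-\sigma))|\le\gamma$ for all $E\in\cE$.
\end{corollary}

\begin{proof}
Start from the empty list. While some $E\in\cE$ has $\tr(E(\rho-\sigma_w))>\gamma$, append it to $w$. By Lemma~\ref{lem:learn}, the list never reaches length $L$. Closure under complement gives the two-sided bound.
\end{proof}

\section{A Toda theorem with a quantum proof}\label{sec:toda}

We construct a polynomial that evaluates the classical part of the game in Section~\ref{sec:poly}, prove the concentration lemma in Section~\ref{sec:conc}, and combine the two in Section~\ref{sec:bound}.

\subsection{Polynomials for game trees with a promise}\label{sec:poly}

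Consider a tree of height $k$ whose nodes are the sequences of at most $k$ strings from $\{0,1\}^\ell$. Each internal node is labelled max or min. A \emph{valuation} $v$ assigns a number in $[0,1]$ to each leaf, and extends to the internal nodes according to the labels.

Fix $\delta>0$ and put $\delta_h=(2\ell+2)^h\delta$. Introduce a non-commuting variable $z_{y,t}$ for each leaf $y$ and rational threshold $t$. For a polynomial $P$ in these variables, let $P^v$ be the result of substituting
\[
z_{y,t}\mapsto1\ \text{ if }v(y)\ge t+\delta,\qquad z_{y,t}\mapsto0\ \text{ if }v(y)\le t-\delta,
\]
and leaving every other variable in place. The map $P\mapsto P^v$ is a ring homomorphism.

The random \emph{seed} consists of $R$ independent uniformly random affine maps $g_1,\dots,g_R:\mathbb{F}_2^\ell\to\mathbb{F}_2^{\ell+1}$. For $1\le a\le\ell+1$, let $B_{r,a}$ be the set of strings $b$ such that $g_r(b)$ begins with $a$ zeros. For a leaf $y$, put $P_{y,t}=z_{y,t}$. For a node $u$ of height $h+1$, put
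\begin{align}
P_{u,t}&=1-\prod_{r,i,a}\Big(1-\sum_{b\in B_{r,a}}P_{ub,\;t+2i\delta_h}\Big)&&\text{if $u$ is a max node},\label{eq:max}\\
P_{u,t}&=\prod_{r,i,a}\Big(1-\sum_{b\in B_{r,a}}\big(1-P_{ub,\;t-2i\delta_h}\big)\Big)&&\text{if $u$ is a min node}.\label{eq:min}
\end{align}
The products run in lexicographic order over $1\le r\le R$, $0\le i\le\ell$ and $1\le a\le\ell+1$. Finally, let $P=P_{\mathrm{root},\theta}$.

\begin{lemma}\label{lem:poly}
The polynomial $P$ has degree at most $\Delta=(R(\ell+1)^2)^k$, and the absolute values of its coefficients sum to at most $\Gamma=2^{(2\ell+4)\Delta}$. For each fixed valuation $v$, with probability at least $1-2^{2k\ell-R/16}$ over the seed,
\begin{equation}\label{eq:correct}
v(\mathrm{root})\ge\theta+\delta_k\ \Rightarrow\ P^v=1,\qquad v(\mathrm{root})\le\theta-\delta_k\ \Rightarrow\ P^v=0 .
\end{equation}
\end{lemma}

\begin{proof}
Each product has $F=R(\ell+1)^2$ factors, which gives the degree bound. If $\Gamma_h\ge1$ bounds the coefficient sums at height $h$, then $(2^{\ell+2}\Gamma_h)^F$ bounds them at height $h+1$. Starting from $\Gamma_0=1$, we get $\log_2\Gamma_k\le(\ell+2)(F+\dots+F^k)\le(2\ell+4)\Delta$.

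Let $u$ be a max node of height $h+1$ with $v(u)\ge t+\delta_{h+1}$. For $0\le i\le\ell+1$, put
\[
S_i=\{b:\ v(ub)>t+(2i-1)\delta_h\}.
\]
These sets decrease, $|S_0|\le2^\ell$, and $S_{\ell+1}$ is non-empty. So some $i\le\ell$ has $|S_i|\le2|S_{i+1}|$. Take $a$ with $2|S_i|\le2^a<4|S_i|$; then $1\le a\le\ell+1$. By pairwise independence, for each $r$,
\[
\Pr\big[B_{r,a}\cap S_i=\{b\}\text{ for some }b\in S_{i+1}\big]\ \ge\ |S_{i+1}|\,2^{-a}\big(1-|S_i|2^{-a}\big)\ \ge\ \frac1{16}.
\]
Say that the pair $(u,t)$ \emph{fails} if this event occurs for no $r$. This has probability at most $(15/16)^R\le2^{-R/16}$. For a min node with $v(u)\le t-\delta_{h+1}$, define failure in the same way using the sets $S_i=\{b:v(ub)<t-(2i-1)\delta_h\}$.

The recursion involves at most $2^{k\ell}$ internal nodes, each with at most $(\ell+1)^k\le2^{k\ell}$ thresholds. So with the stated probability no pair fails. Assume this. We show by induction on the height $h$ of $u$ that $P_{u,t}^v=1$ if $v(u)\ge t+\delta_h$, and $P_{u,t}^v=0$ if $v(u)\le t-\delta_h$. For leaves this is the definition.

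Let $u$ be a max node of height $h+1$. If $v(u)\le t-\delta_{h+1}$, then every child polynomial in~\eqref{eq:max} becomes $0$, so $P_{u,t}^v=0$. If $v(u)\ge t+\delta_{h+1}$, take $r,i,a$ from the event above. At threshold $t+2i\delta_h$, the children in $S_{i+1}$ become $1$ and the children outside $S_i$ become $0$. The factor indexed by $(r,i,a)$ thus becomes $0$. Whatever variables remain in the other factors, $P_{u,t}^v=1$. The same argument applies to~\eqref{eq:min} with $0$ and $1$ exchanged.
\end{proof}

\subsection{Local operators and concentrated vectors}\label{sec:conc}

Take $T$ registers of $p$ qubits each. For an effect $E$ on one register, put $\overline{E}=\frac1T\sum_{i=1}^TE^{(i)}$, where $E^{(i)}$ acts on register $i$. An operator is \emph{$D$-local} if it is a linear combination of operators that each act on at most $D$ registers. We place no bound on the coefficients. Locality adds under products.

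\begin{lemma}\label{lem:band}
If $X$ is $D$-local and $t'\ge t+D/T$, then $[\overline{E}>t']\,X\,[\overline{E}\le t]=0$.
\end{lemma}

\begin{proof}
Use the product basis formed from an eigenbasis of $E$. The operator $X$ only connects basis vectors that differ in at most $D$ positions. The eigenvalues of $\overline{E}$ on two such vectors differ by at most $D/T$.
\end{proof}

Fix a finite family $\cE$ of effects that is closed under complement. We say that a unit vector $\Phi$ is \emph{$K$-concentrated at} a state $\sigma$ if
\[
\big\lVert[\overline{E}>\tr(E\sigma)+3\gamma]\,\Phi\big\rVert\le2^{-K}\qquad\text{for all }E\in\cE .
\]
Closure under complement makes this a bound on both tails. We allow $\Phi$ to include a reference system on which all operators act trivially.

The next lemma is the main step of the proof.

\begin{lemma}[Concentration Lemma]\label{lem:conc}
Let $D,K\ge1$ be integers and $T\ge160\,pDK/\gamma^4$. For every non-zero $D$-local operator $O$ there are a hypothesis $\sigma\in\cH(\cE)$ and a unit vector $\Phi$, $K$-concentrated at $\sigma$, such that $\norm{O}\le\sqrt2\,\norm{O\Phi}$.
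\end{lemma}

\begin{proof}
We perturb $O^\dagger O$ by a small reward for each test on which a vector departs from the current hypothesis. The regret bound limits the total reward. On the other hand, any tail of a top eigenvector will let us add one more test at no loss.

\emph{Choosing the vector.}
Put $A=O^\dagger O/\norm{O}^2$ and $\mu=\gamma/(8p)$. For a list $w=(E_1,\dots,E_j)$ over $\cE$ with $j\le L$, define
\[
C_w=A+\mu\sum_{i=1}^j\Big(\overline{E_i}-\big(\tr(E_i\sigma_{w_{<i}})+\gamma\big)I\Big).
\]
This operator is Hermitian and $2D$-local, and $\norm{C_w}\le1+2\mu L\le5/\gamma$. Let $\lambda(w)$ be its largest eigenvalue.

For any unit vector $\Psi$ we have $\langle\Psi,\overline{E}\Psi\rangle=\tr(E\rho)$, where $\rho$ is the average of the one-register marginals of $\Psi$. Lemma~\ref{lem:learn} therefore gives
\begin{equation}\label{eq:reward}
\langle\Psi,(C_w-A)\Psi\rangle\le\mu\Big(\frac{4p}{\gamma}-\frac{\gamma j}{2}\Big)=\frac12-\frac{\gamma^2j}{16p}.
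\end{equation}
For $j=L$ the right side is negative, so $\lambda(w)<1$. The empty list has $\lambda=1$. Let $w$ be a longest list with $\lambda(w)\ge1$. Its length is less than $L$, so $\sigma_w\in\cH(\cE)$. Let $\Phi$ be a unit eigenvector of $C_w$ with eigenvalue $\lambda(w)$. By~\eqref{eq:reward}, $\langle\Phi,A\Phi\rangle\ge1/2$, which is the required bound on $\norm{O}$.

\emph{Finding a thin layer.}
Suppose that $\Phi$ is not $K$-concentrated at $\sigma_w$, and let $E\in\cE$ violate the condition. Put
\[
t=\tr(E\sigma_w)+2\gamma,\qquad\kappa=\frac{2D}{T},\qquad\xi=\frac{\gamma^3}{20p},\qquad J=\frac{2K}{\xi}.
\]
Define $\Pi_j=[\overline{E}>t+j\kappa]$ and $m_j=\norm{\Pi_j\Phi}^2$. The numbers $m_j$ are non-increasing and at most $1$. The bound on $T$ gives $2J\kappa\le\gamma$, so $m_{2J}>4^{-K}$. Since $(1+\xi)^J\ge4^K$, there is an even $j<2J$ with
\[
m_j\le(1+\xi)\,m_{j+2}.
\]

\emph{Cutting.}
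By Lemma~\ref{lem:band}, $\Pi_{j+2}C_w(I-\Pi_{j+1})=0$ and $\Pi_{j+1}C_w(I-\Pi_j)=0$. Therefore
\[
\Pi_{j+1}C_w(I-\Pi_{j+1})=(\Pi_{j+1}-\Pi_{j+2})\,C_w\,(\Pi_j-\Pi_{j+1}).
\]
Using $C_w\Phi=\lambda(w)\Phi$, we obtain
\begin{align*}
\langle\Pi_{j+1}\Phi,\,C_w\Pi_{j+1}\Phi\rangle
&=\lambda(w)\,m_{j+1}-\langle\Phi,\,\Pi_{j+1}C_w(I-\Pi_{j+1})\Phi\rangle\\
&\ge\lambda(w)\,m_{j+1}-\frac5\gamma\sqrt{(m_{j+1}-m_{j+2})(m_j-m_{j+1})}\\
&\ge\lambda(w)\,m_{j+1}-\frac{5}{2\gamma}(m_j-m_{j+2})\\
&\ge\big(\lambda(w)-\mu\gamma\big)\,m_{j+1}.
\end{align*}
The last step uses $m_j-m_{j+2}\le\xi m_{j+1}$ and $5\xi/(2\gamma)=\mu\gamma$.

Let $\Phi'=\Pi_{j+1}\Phi/\sqrt{m_{j+1}}$, and let $w'$ be $w$ followed by $E$. Since $\langle\Phi',\overline{E}\Phi'\rangle\ge t$, the new term of $C_{w'}$ contributes at least $\mu\gamma$ on $\Phi'$. Hence $\lambda(w')\ge\lambda(w)\ge1$, contradicting the choice of $w$.
\end{proof}

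\subsection{Bounding the power of \texorpdfstring{$\qcPH$}{qcPH}}\label{sec:bound}

Fix a $\qcPH$ game and an input $x$. By taking complements and adding ignored moves, we may assume that the game has an existential quantum move followed by $k\ge1$ classical moves. The classical moves form a tree as in Section~\ref{sec:poly}. Let $M_y$ be the accepting effect at leaf $y$, and let $\cE$ consist of the effects $M_y$ and their complements. Each state $\sigma$ defines a valuation $v_\sigma(y)=\tr(M_y\sigma)$, and
\[
\val(x)=\max_\sigma v_\sigma(\mathrm{root}).
\]

Choose the parameters in the following order:
\begin{gather*}
1/\gamma=\big\lceil10(2\ell+2)^k/(c-s)\big\rceil,\qquad\delta=5\gamma,\qquad L=8p/\gamma^2+1,\\
R=16\big((k\ell+1)L+2k\ell+2\big),\qquad\Delta\text{ and }\Gamma\text{ as in Lemma~\ref{lem:poly}},\\
K=\lceil\log_2(16\Gamma\Delta)\rceil,\qquad d=K/\gamma^2,\qquad D=\Delta d,\qquad T=160\,pDK/\gamma^4 .
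\end{gather*}
Since $k$ is constant, $T$ is polynomial in $n$. Also $\delta_k\le(c-s)/2$ and $D/T\le\gamma$.

Define
\[
\beta_t(a)=\sum_{0\le j\le d,\ j\ge td}\binom dj a^j(1-a)^{d-j}.
\]
This polynomial maps $[0,1]$ into $[0,1]$. By Hoeffding's inequality, on $[0,1]$ it is at most $2^{-K}$ when $a\le t-\gamma$, and at least $1-2^{-K}$ when $a\ge t+\gamma$. Put
\[
Z_{y,t}=\beta_t\big(\overline{M_y}\big),\qquad O=P(Z),
\]
where $P(Z)$ denotes substitution of $Z_{y,t}$ for $z_{y,t}$. Each $Z_{y,t}$ is a $d$-local effect, so $O$ is $D$-local.

\begin{lemma}\label{lem:eval}
If $\Phi$ is $K$-concentrated at $\sigma$ and $v=v_\sigma$, then $\norm{O\Phi-P^v(Z)\Phi}\le1/8$.
\end{lemma}

\begin{proof}
Let $X$ be a product of at most $\Delta$ of the operators $Z_{y',t'}$. It is $D$-local and has norm at most $1$.

Suppose $v(y)\le t-\delta$, and put $\Pi=[\overline{M_y}>v(y)+4\gamma]$. Lemma~\ref{lem:band} and concentration give
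\[
\norm{\Pi X\Phi}=\big\lVert\Pi X\,[\overline{M_y}>v(y)+3\gamma]\,\Phi\big\rVert\le2^{-K}.
\]
Since $v(y)+4\gamma\le t-\gamma$, we also have $\norm{Z_{y,t}(I-\Pi)}\le2^{-K}$. Hence $\norm{Z_{y,t}X\Phi}\le2^{1-K}$. If instead $v(y)\ge t+\delta$, the same argument with $I-M_y$ gives $\norm{(I-Z_{y,t})X\Phi}\le2^{1-K}$.

Now take a monomial of $P$, applied to $\Phi$. Make the substitutions that define $P^v$ one factor at a time, from right to left. The factors to the right of the current one multiply to $0$ or to an operator $X$ as above. The factors to its left have norm at most $1$. So each substitution changes the vector by at most $2^{1-K}$. Summing over factors and monomials bounds the total change by $\Gamma\Delta\,2^{1-K}\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:poly}, for each fixed valuation the seed violates~\eqref{eq:correct} with probability at most $2^{-(k\ell+1)L-2}$.

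\emph{Completeness.}
Let $x$ be a yes-instance, and fix $\rho$ with $v_\rho(\mathrm{root})\ge c\ge\theta+\delta_k$. With probability at least $3/4$ we have $P^{v_\rho}=1$. Let $\Phi$ be a purification of $\rho^{\otimes T}$. Measuring $\overline{E}$ on $\Phi$ gives the average of $T$ independent variables in $[0,1]$, each with mean $\tr(E\rho)$. Hoeffding's inequality bounds the probability of exceeding the mean by more than $3\gamma$ by $e^{-18\gamma^2T}\le4^{-K}$. So $\Phi$ is $K$-concentrated at $\rho$, and Lemma~\ref{lem:eval} gives $\norm{O}\ge7/8$.

\emph{Soundness.}
Let $x$ be a no-instance. Every state $\sigma$ has $v_\sigma(\mathrm{root})\le s\le\theta-\delta_k$. The set $\cH(\cE)$ does not depend on the seed and has at most $2^{(k\ell+1)L}$ members. So with probability at least $3/4$ we have $P^{v_\sigma}=0$ for all $\sigma\in\cH(\cE)$ simultaneously. Fix such a seed. If $O\ne0$, take $\sigma$ and $\Phi$ from Lemma~\ref{lem:conc}. Lemma~\ref{lem:eval} gives $\norm{O\Phi}\le1/8$. In either case $\norm{O}^2\le1/32$.

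\emph{The $\PP$ query.}
Put $m=pT$, so that $O$ acts on a space of dimension $2^m$. Then
\begin{align*}
\norm{O}\ge7/8&\ \Rightarrow\ \tr\big[(O^\dagger O)^m\big]\ge(49/64)^m>2^{-m},\\
\norm{O}^2\le1/32&\ \Rightarrow\ \tr\big[(O^\dagger O)^m\big]\le2^m\,32^{-m}<2^{-m}.
\end{align*}
We apply Fact~\ref{fact:gap}, with the seed as part of the input. The operators $Z_{y,t}$ are representable with a denominator independent of $y$ and $t$. Each of the $k$ levels of~\eqref{eq:max} and~\eqref{eq:min} takes exponential sums over sets $B_{r,a}$, whose membership is decidable in polynomial time, and then a product of polynomially many factors. The resulting operators again share a denominator across each level. Since $k$ is constant, $O$ is representable, and so is $\tr[(O^\dagger O)^m]$.

Deciding whether this trace exceeds $2^{-m}$ is therefore in $\PP$. The answer is correct with probability at least $3/4$ over the seed.
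\end{proof}

\section{Bounding the complexity of games with several quantum proofs}\label{sec:more}

\subsection{One-way measurements}

\begin{proof}[Proof of Theorem~\ref{thm:locc}]
Number the quantum registers $1,\dots,q$ in the order in which they are measured. We may assume $q\ge1$. Put $1/\gamma=\lceil4q/(c-s)\rceil$. For each record $a$ that the verifier may hold just before measuring register $j$, let $M_{j,a}$ be the accepting effect of the rest of the verification. It acts on registers $j,\dots,q$. Write
\[
f_j(a;\rho_j,\dots,\rho_q)=\tr\big(M_{j,a}\,(\rho_j\otimes\dots\otimes\rho_q)\big).
\]
For $j<q$, this is an average of values $f_{j+1}(a';\rho_{j+1},\dots,\rho_q)$, with weights that depend only on $a$ and $\rho_j$.

Define families $\cE_q,\dots,\cE_1$, in that order. The family $\cE_j$ consists of the effects
\[
\tr_{j+1,\dots,q}\big(M_{j,a}\,(I\otimes\sigma_{j+1}\otimes\dots\otimes\sigma_q)\big),
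\]
over all records $a$ and all $\sigma_i\in\cH(\cE_i)$, together with their complements. By Corollary~\ref{cor:net}, there is a map $\pi_j$ from states to $\cH(\cE_j)$ that changes the expectation of each effect in $\cE_j$ by at most $\gamma$. We choose it to fix every member of $\cH(\cE_j)$.

We claim that replacing $\rho_j,\dots,\rho_q$ by $\pi_j(\rho_j),\dots,\pi_q(\rho_q)$ changes $f_j$ by at most $(q-j+1)\gamma$, for every record $a$. Use downward induction on $j$. Replacing the states after $\rho_j$ costs at most $(q-j)\gamma$, because $f_j$ is an average of values of $f_{j+1}$. The resulting function of $\rho_j$ is the expectation of an effect in $\cE_j$, so replacing $\rho_j$ costs at most a further $\gamma$.

Thus applying the maps $\pi_j$ changes every payoff, and hence the value of the game, by at most $q\gamma\le(c-s)/4$. Each $\pi_j$ is onto, so the modified game has the same value as the game in which register $j$ must be chosen from $\cH(\cE_j)$. That value is above $\theta$ on yes-instances and below $\theta$ on no-instances.

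A member of $\cH(\cE_j)$ is named by a list of fewer than $L$ entries. Each entry consists of a record, a complementation bit, and names for the later registers. Since $q$ is constant, all names have polynomial length. We read malformed names as the empty list. By~\eqref{eq:hyp}, Fact~\ref{fact:gap} and downward induction on $j$, the hypotheses are representable as functions of $x$ and their names. So is the payoff.

The problem is therefore decided by constantly many quantifiers over strings, followed by the $\PP$ predicate ``the payoff exceeds $\theta$''. This places it in $\PH^{\PP}$, which lies in $\Po^{\PP^{\PP}}$ because Toda's theorem relativizes. A verifier with only one quantum register is automatically one-way.
\end{proof}

\subsection{One quantum move for one or both players}

Suppose that, from some point of the game on, one player makes only classical moves. A strategy for the opponent from that point is then a table of size $2^{\poly(n)}$, listing each of the opponent's moves as a function of the first player's preceding strings. We call such a table a \emph{plan}. Fix the earlier moves, except for the state $\rho$ in one register. A plan $\pi$ and a sequence $b$ of strings for the first player then determine an effect $E_{\pi,b}$ such that the acceptance probability is $\tr(E_{\pi,b}\rho)$.

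In both proofs below, $1/\gamma=\lceil4/(c-s)\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:joint}(a)]
By adding an ignored move if necessary, assume that the universal player makes exactly one quantum move $\rho$. Let $y$ and $b$ denote the sequences of universal classical moves before and after $\rho$.

The $\NEXP$ machine guesses a plan for the existential moves before $\rho$. For every $y$ and every word $w=(b_1,\dots,b_j)$ with $j<L$, it also guesses a plan $\pi_w$ for the existential moves after $\rho$; we suppress $y$ in the notation. All guessed states are density matrices with rational real and imaginary parts of polynomial bit length. Let $\rho_w$ be the hypothesis~\eqref{eq:hyp} of the list
\[
\big(I-E_{\pi_{w_{<1}},b_1},\ \dots,\ I-E_{\pi_{w_{<j}},b_j}\big).
\]
The machine accepts if $\tr(E_{\pi_w,b}\,\rho_w)\ge\theta$ for all $y$, $w$ and $b$. This takes exponential time in exact arithmetic.

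On a yes-instance, take an optimal strategy for the moves before $\rho$. Choose the plans $\pi_w$ in order of increasing length of $w$, noting that $\rho_w$ depends only on plans for shorter words. Let $\pi_w$ be an optimal continuation against the move $\rho=\rho_w$, which achieves at least $c$. Round each state when it is chosen, finely enough that the total loss in any play is less than $(c-s)/2$. The machine then accepts.

Conversely, suppose the machine accepts, and fix any $y$ and $\rho$. Starting from the empty word, append any $b$ with
\[
\tr(E_{\pi_w,b}\,\rho)<\tr(E_{\pi_w,b}\,\rho_w)-\gamma .
\]
By Lemma~\ref{lem:learn}, this process stops at a word $w$ of length less than $L$. The plan $\pi_w$ then achieves at least $\theta-\gamma$ against $\rho$ for every $b$. The existential player knows $\rho$ and can select this plan. Hence $\val(x)\ge\theta-\gamma>s$, and $x$ is not a no-instance.
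\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}(b)]
Classical games with polynomially many moves already decide every problem in $\PSPACE$. For the upper bound, we may take complements and add ignored moves. So assume that there are exactly two quantum moves, an existential $\rho$ and a later universal $\omega$.

Fix the classical moves before $\rho$. Let $u(\rho)$ be the value of the game once $\rho$ has been played, and let $u^*=\max_\rho u(\rho)$. It suffices to estimate $u^*$ within $\gamma$ in polynomial space, since the earlier moves can be handled by a depth-first search.

For a given $\rho$, let $\cE_\rho$ consist of the effects on the register of $\omega$ obtained by fixing $\rho$ and all remaining classical moves, together with their complements. Restrict $\omega$ to $\cH(\cE_\rho)$. By Corollary~\ref{cor:net}, the restricted game has a value $\hat u(\rho)$ with
\[
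u(\rho)\le\hat u(\rho)\le u(\rho)+\gamma .
\]
All its moves have names of polynomial length. Let $\pi(\rho)$ be the universal plan that always makes the lexicographically first optimal move in the restricted game. Then $\tr(E_{\pi(\rho),b}\,\rho)\le\hat u(\rho)$ for every sequence $b$ of later existential moves.

For each word $w=(b_1,\dots,b_j)$ with $j<L$, recursively define $\rho_w$ as the hypothesis of the list
\[
\big(E_{\pi(\rho_{w_{<1}}),b_1},\ \dots,\ E_{\pi(\rho_{w_{<j}}),b_j}\big).
\]
Let $\rho^*$ attain $u^*$. Against any plan $\pi$, the existential player has a reply $b$ with $\tr(E_{\pi,b}\,\rho^*)\ge u^*$. If $\hat u(\rho_w)<u^*-\gamma$, then this reply to $\pi(\rho_w)$ satisfies
\[
\tr\big(E_{\pi(\rho_w),b}\,(\rho^*-\rho_w)\big)>\gamma ,
\]
and we append it to $w$. By Lemma~\ref{lem:learn}, we reach a word of length less than $L$ with $\hat u(\rho_w)\ge u^*-\gamma$. Every word has $\hat u(\rho_w)\le u^*+\gamma$. So $\max_w\hat u(\rho_w)$ is the required estimate.

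It remains to bound the space. Store each matrix as a matrix of Gaussian integers together with one integer denominator. Iterated sums and products of such matrices, and comparisons of rationals, are computable in space polylogarithmic in their size~\cite{BCP83}. A min--max over polynomially many bits needs polynomial additional space. Thus, given read access to inputs of size $2^{\poly(n)}$, both the formation of a hypothesis and the map $\rho\mapsto(\hat u(\rho),\pi(\rho))$ are computable in polynomial space.

The state $\rho_w$ is obtained by nesting these computations to depth $O(L)$. Each level multiplies the bit lengths of the entries by at most a polynomial, so every intermediate object has size $2^{\poly(n)}$. Recomputing bits on demand adds the space bounds of the levels, and the total is polynomial.
\end{proof}

\end{document}
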